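\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\BB}{\boldsymbol{B}}
\newcommand{\hh}{\mathcal{H}^{N-1}}
\newcommand{\LN}{\mathcal{L}^N}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pscal}[2]{\left\langle #1\,,\,#2\right\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

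\begin{document}

\title[Calibrations for the Mumford--Shah functional]
{On the existence of calibrations for the Mumford--Shah functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the crack tip, which minimizes the Mumford--Shah functional, has no calibration in any neighbourhood of the tip, and that the convex relaxation of the functional is not exact. In the plane, a minimizer of the homogeneous functional is calibrated near a point of its discontinuity set if and only if that point is regular or a triple junction. The obstruction is a capacitary estimate, valid in every dimension, which comes from averaging the nonlinear Anzellotti pairing over vertical perturbations of a graph.
\end{abstract}

\maketitle

\section{Introduction}

A basic difficulty in non-convex variational problems is to recognize the minimizers among the solutions of the Euler equations. The model case with free discontinuities is the Mumford--Shah functional
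\begin{equation}\label{f:MS}
F(u,\Omega)=\int_\Omega|\nabla u|^2\,dx+\hh(J_u\cap\Omega)+\beta\int_\Omega(u-g)^2\,dx,
\end{equation}
where $\Omega\subset\R^N$ is open, $\beta\geq0$, $g\in L^\infty(\Omega)$, and $J_u$ is the jump set of the $SBV$ function $u$. We write $F_0$ for the homogeneous functional, in which $\beta=0$.

A sufficient condition for minimality was found by Alberti, Bouchitt\'e and Dal Maso in \cite{ABD}. They consider divergence-free vector fields $\phi=(\bb,h)\colon\Omega\times\R\to\R^N\times\R$ such that
\begin{equation}\label{f:constraints}
\frac14|\bb(x,t)|^2\leq h(x,t)+\beta(t-g(x))^2,
\qquad
\left|\int_{t_1}^{t_2}\bb(x,t)\,dt\right|\leq1 .
\end{equation}
The flux of such a field through the complete graph of a function is at most the energy of that function, and it is not changed by compactly supported perturbations. If flux and energy agree for $u$, then $u$ is a minimizer, and $\phi$ is called a \emph{calibration} of $u$. The same constraints define a convex relaxation of $F$, which is the basis of the algorithm of Pock, Cremers, Bischof and Chambolle \cite{PCBC}.

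Two questions go back to \cite{ABD}. The first is whether every minimizer has a calibration. The second is whether there is one for the \emph{crack tip}
\begin{equation}\label{f:tip}
u_*(r\cos\theta,r\sin\theta):=\sqrt{\frac{2r}{\pi}}\,\sin\frac\theta2,
\qquad -\pi<\theta<\pi .
\end{equation}
The minimality of $u_*$ is the subject of the monograph \cite{BD} by Bonnet and David, and a calibration would give a direct proof of it.

Several positive results are known. In dimension one, calibrations exist in a weak sense, by the work of Chambolle \cite{Cha} and Carioni \cite{Car}. In the plane, local calibrations of critical points of $F_0$ were constructed by Dal Maso, Mora and Morini \cite{DMM} when the jump set is a segment, by Mora and Morini \cite{MM} when it is an analytic curve, and by Mora \cite{Mo} when it consists of three straight segments meeting at equal angles. Morini \cite{Mor} obtained global calibrations, for large $\beta$, when $g$ is smooth outside a smooth closed hypersurface. On the negative side, some Steiner networks admit no paired calibration (see \cite{CP}). That obstruction is a global one, and it disappears on small balls. As far as we know, no minimizer was known to lack local calibrations, and the case of the crack tip was undecided.

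In this paper we answer both questions in the negative, even locally, and we determine all the points near which a planar minimizer of $F_0$ is calibrated. We prove in Theorem~\ref{t:cap} that, in every dimension, a calibrated function satisfies
\begin{equation}\label{f:capintro}
\left(\int_A|\nabla u|^2\,dx\right)^2\leq\frac13\,|A|\,\capa_\beta(A,\Omega)
\qquad\text{for every Borel set }A\Subset\Omega,
\end{equation}
where $\capa_\beta$ is the capacity associated with $\int|\nabla\psi|^2+\beta\psi^2$. The calibration is only assumed to be locally integrable. Since $\int_{B_r}|\nabla u_*|^2\,dx=r$ and points of the plane have zero capacity, the crack tip violates \eqref{f:capintro}. Hence it has no calibration near the tip, and the same is true for the crack front in $\R^N$ (Theorem~\ref{t:tip}). We deduce that, for large $\beta$ and an open set of data $g$, the infimum of the convex relaxation is strictly smaller than the minimum of $F$ (Theorem~\ref{t:gap}).

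In the plane there is no other local obstruction. Namely, Theorem~\ref{t:main} states that, for a local minimizer $u$ of $F_0$ in $\Omega\subset\R^2$,
\begin{equation}\label{f:mainintro}
\text{$u$ is calibrated near $x_0$}
\quad\Longleftrightarrow\quad
\lim_{r\downarrow0}\frac1r\int_{B_r(x_0)}|\nabla u|^2\,dx=0 .
\end{equation}
By the regularity theory, the points of the discontinuity set satisfying the second condition are the regular points and the triple junctions. No form of the Mumford--Shah conjecture is used. To prove \eqref{f:mainintro} we calibrate all critical triple junctions with distinct limit values, so removing the assumption of \cite{Mo} that the arcs are straight. The same method calibrates critical points near a smooth jump hypersurface in any dimension.

\smallskip
Our argument is related to the work of Crasta and De Cicco \cite{CD} on the nonlinear version $(\bb(\cdot,u),Du)$ of Anzellotti's pairing \cite{Anz}. Up to the term $h(x,u)$, this pairing is the flux of $\phi$ through the graph of $u$. As in \cite{CD}, the difference of the pairings of two functions is a volume integral over the region between their graphs, so that it can be handled without pointwise values of the field. The density of the pairing on the jump set is the mean of $\bb\cdot\nu_u$ over the vertical segment $[u^-,u^+]$. Our observation is that, if the pairing is averaged over the functions $u+s\eta$, $|s|\leq1$, then a vertical mean of the same kind appears in the \emph{absolutely continuous} part. The second constraint in \eqref{f:constraints}, which is meant to control jumps, then acts on $\nabla u$ and gives \eqref{f:capintro}.

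\smallskip
The paper is organized as follows. Section~\ref{s:prelim} collects the known results on minimizers that we need. In Section~\ref{s:field} we define the pairing for rough fields, calibrations, and the convex relaxation. Estimate \eqref{f:capintro} is proved in Section~\ref{s:average} and applied to the crack tip in Section~\ref{s:non}. Section~\ref{s:constr} contains the construction of local calibrations, and Section~\ref{s:main} the proof of \eqref{f:mainintro}.

\section{Preliminaries}\label{s:prelim}

Throughout the paper $N\geq2$. We write $|A|$ for the Lebesgue measure of $A$, $B_r(x_0)$ for an open ball, $B_r:=B_r(0)$, and $e_1,\dots,e_N$ for the standard basis. In the plane, $(r,\theta)$ are polar coordinates, $(e_r,e_\theta)$ is the polar frame, $R_\alpha$ is the rotation by the angle $\alpha$, and $\xi^\perp:=R_{\pi/2}\xi$.

For $BV$ and $SBV$ functions we follow \cite{AFP}. On $J_w$ the traces are ordered so that $w^+>w^-$, and the normal $\nu_w$ points to the side of $w^+$. We denote by $\Sp(\Omega)$ the set of $w\in SBV_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega)$ such that $F(w,A)<+\infty$ for all $A\Subset\Omega$. For such $w$, $F(w,\cdot)$ is a Radon measure. A function $u\in\Sp(\Omega)$ is a \emph{local minimizer} if $F(u,A)\leq F(w,A)$ whenever $w\in\Sp(\Omega)$, $A$ is open and $\{u\neq w\}\Subset A\Subset\Omega$.

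\subsection{Regular points and triple junctions}
Given $u\in\Sp(\Omega)$, let $K$ be the support of $\hh\res J_u$ in $\Omega$. We call $x_0\in K$
\begin{itemize}
\item a \emph{regular point}, if near $x_0$ the set $K$ is a $C^\infty$ hypersurface and $u$ is $C^\infty$ up to $K$ from both sides;
\item a \emph{triple junction}, if $N=2$ and near $x_0$ the set $K$ consists of three arcs issuing from $x_0$ at angles $2\pi/3$, of class $C^{1,\alpha}$ up to $x_0$ for some $\alpha>0$, whose other points are all regular.
\end{itemize}
In these cases $K$ divides a small ball centred at $x_0$ into two or three open sets $\Omega_i$. Let $\Gamma_{ij}$ be the interface between $\Omega_i$ and $\Omega_j$, let $\nu_{ij}$ be its unit normal pointing into $\Omega_i$, and let $u^{(i)}$ be the restriction of $u$ to $\Omega_i$. We say that $u$ is \emph{critical} near $x_0$ if it satisfies the Euler conditions of $F_0$, that is, $\Delta u^{(i)}=0$ in $\Omega_i$ and, away from the junction,
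\begin{equation}\label{f:euler}
\nabla u^{(i)}\cdot\nu_{ij}=0,
\qquad
\Div_{\Gamma_{ij}}\nu_{ij}=|\nabla u^{(i)}|^2-|\nabla u^{(j)}|^2
\qquad\text{on }\Gamma_{ij}.
\end{equation}

\subsection{Known results on minimizers}
Part (a) of the next theorem can be found in \cite[Chapter~7]{AFP}. Part (b) combines the blow-up analysis of \cite{AFH,DF1} with David's $\eps$-regularity theorems near lines and triple junctions \cite{Da}. A complete account, including the $C^{1,\alpha}$ regularity up to the junction, is given in \cite{DF2}.

\begin{theorem}\label{t:known}
Let $u$ be a local minimizer of $F_0$ in $\Omega$.
\begin{itemize}
\item[(a)] We have $\hh(K\setminus J_u)=0$, and $u$ is harmonic in $\Omega\setminus K$. If $K$ is a $C^{1,\alpha}$ hypersurface near $x_0\in K$, then $x_0$ is a regular point and $u$ is critical near $x_0$.
\item[(b)] If $N=2$, $x_0\in K$ and $r^{-1}\int_{B_r(x_0)}|\nabla u|^2\,dx\to0$ as $r\downarrow0$, then $x_0$ is a regular point or a triple junction.
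\end{itemize}
\end{theorem}

\begin{theorem}[see \cite{BD}, and also \cite{DF2}]\label{t:BD}
The function $u_*$ in \eqref{f:tip} is a local minimizer of $F_0$ in $\R^2$.
\end{theorem}

By slicing, the \emph{crack front} $x\mapsto u_*(x_1,x_2)$ is then a local minimizer of $F_0$ in $\R^N$. We denote it again by $u_*$.

\subsection{Flux through a graph}
For $w\in\Sp(\Omega)$ let $\one_w\in BV_{\rm loc}(\Omega\times\R)$ be the characteristic function of $\{(x,t)\colon t<w(x)\}$. If $\phi=(\bb,h)$ is continuous, the projection on $\Omega$ of the measure $\phi\cdot D\one_w$ is
\begin{equation}\label{f:flux}
\mu_\phi[w]:=\big(\bb(x,w)\cdot\nabla w-h(x,w)\big)\,\LN
+\left(\int_{w^-}^{w^+}\bb(x,t)\,dt\right)\cdot\nu_w\;\hh\res J_w
\end{equation}
(see \cite[Section~2]{ABD}).

\section{Assumptions on the calibrating field}\label{s:field}

We consider fields $\phi=(\bb,h)\in L^1_{\rm loc}(\Omega\times\R,\R^N\times\R)$ and the following conditions:
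\begin{itemize}
\item[(i)] $\frac14|\bb(x,t)|^2\leq h(x,t)+\beta(t-g(x))^2$ for a.e.\ $(x,t)\in\Omega\times\R$;
\item[(ii)] $\big|\int_{t_1}^{t_2}\bb(x,t)\,dt\big|\leq1$ for a.e.\ $x\in\Omega$ and all $t_1,t_2\in\R$;
\item[(iii)] $\Div_x\bb+\partial_th=0$ in the sense of distributions.
\end{itemize}

Assume (iii). Given $w\in\Sp(\Omega)$ and $\varphi\in C_c^\infty(\Omega)$, choose $L$ such that $|w|\leq L-1$ near $\spt\varphi$, and $\zeta\in C_c^\infty(\R)$ with $\zeta=1$ on $[-L,L]$. We define the \emph{pairing} $\mu_\phi[w]$ by
\begin{equation}\label{f:pairing}
\pscal{\mu_\phi[w]}{\varphi}:=-\int_\Omega\int_{-\infty}^{w(x)}\big(\zeta(t)\,\bb\cdot\nabla\varphi(x)+\zeta'(t)\,h\,\varphi(x)\big)\,dt\,dx .
\end{equation}
By (iii), this does not depend on $L$ and $\zeta$. For continuous $\phi$ it agrees with \eqref{f:flux}, by the Gauss--Green formula. If $\bb$ satisfies the assumptions of \cite{CD}, it equals $(\bb(\cdot,w),Dw)-h(\cdot,w)\LN$. As in the proof of \cite[Proposition~6.1]{CD}, subtracting the formulas for two functions gives
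\begin{equation}\label{f:difference}
\pscal{\mu_\phi[w]-\mu_\phi[u]}{\varphi}=-\int_\Omega\int_{u(x)}^{w(x)}\bb(x,t)\cdot\nabla\varphi(x)\,dt\,dx .
\end{equation}

\begin{definition}\label{d:cal}
A calibration of $u\in\Sp(\Omega)$ in $\Omega$ is a field $\phi$ satisfying {\rm(i)--(iii)} such that $\mu_\phi[u]=F(u,\cdot)$.
\end{definition}

\begin{remark}\label{r:classical}
In \cite{ABD} calibrations are bounded and \emph{approximately regular}. The latter means that, at $\mathcal H^N$-a.e.\ point of any Lipschitz hypersurface, the component of $\phi$ along the normal at that point is approximately continuous. The equality of flux and energy is imposed pointwise:
\begin{equation}\label{f:pointwise}
\bb(x,u)=2\nabla u,\qquad h(x,u)=|\nabla u|^2-\beta(u-g)^2,\qquad \int_{u^-}^{u^+}\bb\,dt=\nu_u\ \text{ on }J_u .
\end{equation}
We call these calibrations \emph{classical}. The Gauss--Green formula holds for such fields (see \cite[Section~2]{ABD}), so \eqref{f:flux} and \eqref{f:pairing} agree for them too. Hence a classical calibration is a calibration in the sense of Definition~\ref{d:cal}.
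\end{remark}

The \emph{convex relaxation} of $F$ is defined, for $v\in BV_{\rm loc}(\Omega\times\R,[0,1])$, by
\[
\FF(v,\Omega):=\sup\left\{\int_{\Omega\times\R}\phi\cdot dDv\colon\ \phi\in C_c(\Omega\times\R,\R^{N+1})\text{ satisfies (i) and (ii)}\right\}.
\]
If $F(u,\Omega)<+\infty$, we say that the relaxation is \emph{exact at $u$ in $\Omega$} if $\FF(v,\Omega)\geq F(u,\Omega)$ whenever $v-\one_u$ has compact support in $\Omega\times\R$.

\section{Vertical averages of the pairing}\label{s:average}

For $u\in\Sp(\Omega)$ and a non-negative $\eta\in\Lip_c(\Omega)$ we set
\[
G(u,\eta):=\Big(|\nabla u|-\frac1{4\eta}\Big)_+^2-\frac13\big(|\nabla\eta|^2+\beta\eta^2\big),
\]
where the first term is understood to be $0$ on $\{\eta=0\}$.

\begin{proposition}[Averaged inequality for the pairing]\label{p:average}
Let $\phi$ satisfy {\rm(i)} and {\rm(ii)}, and assume that it is continuous or that it satisfies {\rm(iii)}. Let $u$ and $\eta$ be as above. Then, for every non-negative $\varphi\in C_c^\infty(\Omega)$,
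\begin{equation}\label{f:average}
\frac12\int_{-1}^1\pscal{\mu_\phi[u+s\eta]}{\varphi}ds
\leq\int_\Omega\varphi\,dF(u,\cdot)-\int_\Omega\varphi\,G(u,\eta)\,dx .
\end{equation}
\end{proposition}

\begin{proof}
Let $u_s:=u+s\eta$, and assume first that $\phi$ is continuous. Then (ii) holds for every $x$, and (i) holds for a.e.\ $x$ and every $t$. Since $J_{u_s}=J_u$, the jump part of $\mu_\phi[u_s]$ in \eqref{f:flux} is at most $\hh\res J_u$. By (i), the density of the absolutely continuous part satisfies
\[
\bb(x,u_s)\cdot\nabla u_s-h(x,u_s)
\leq|\nabla u_s|^2+\beta(u_s-g)^2-\Big|\nabla u_s-\frac12\bb(x,u_s)\Big|^2 .
\]
We take the mean over $s\in[-1,1]$. The first two terms on the right give
\[
|\nabla u|^2+\beta(u-g)^2+\frac13\big(|\nabla\eta|^2+\beta\eta^2\big).
\]
At the points where $\eta>0$, Jensen's inequality and (ii) give
\[
\frac12\int_{-1}^1\Big|\nabla u_s-\frac12\bb(x,u_s)\Big|^2ds
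\geq\left|\nabla u-\frac1{4\eta}\int_{u-\eta}^{u+\eta}\bb(x,t)\,dt\right|^2
\geq\Big(|\nabla u|-\frac1{4\eta}\Big)_+^2 .
\]
Multiplying by $\varphi$ and integrating, we obtain \eqref{f:average}.

Assume now that (iii) holds. Let $\spt\varphi\subset\Omega'\Subset\Omega$, and let $\phi_\eps$ be the mollification of $\phi$ in $(x,t)$. For small $\eps$ it satisfies (ii) and (iii) in $\Omega'\times\R$. By convexity it also satisfies (i), with $P(x,t):=\beta(t-g(x))^2$ replaced by its mollification $P_\eps$. The first part of the proof gives \eqref{f:average} for $\phi_\eps$, with the additional term
\[
\int_\Omega\varphi(x)\sup_{|t|\leq L}|P_\eps(x,t)-P(x,t)|\,dx,
\qquad L:=\|u\|_{L^\infty(\Omega')}+\|\eta\|_\infty+1,
\]
on the right-hand side. This term tends to $0$, because $P$ is a polynomial in $t$ with bounded coefficients. Since $\phi_\eps\to\phi$ in $L^1_{\rm loc}$, formula \eqref{f:pairing} shows that $\pscal{\mu_{\phi_\eps}[u_s]}{\varphi}\to\pscal{\mu_\phi[u_s]}{\varphi}$ uniformly in $s$. This proves \eqref{f:average}.
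\end{proof}

\begin{remark}\label{r:minimal}
With $\eta=0$ we find that $\mu_\phi[w]\leq F(w,\cdot)$ for every $w\in\Sp(\Omega)$. In particular the pairing is a Radon measure. Together with \eqref{f:difference}, applied with $\varphi=1$ near the closure of $\{u\neq w\}$, this shows that a function having a calibration is a local minimizer.
\end{remark}

Proposition~\ref{p:average} can also be read in terms of the relaxation. Let $F(u,\Omega)<+\infty$ and
\[
v_{u,\eta}:=\frac12\int_{-1}^1\one_{u+s\eta}\,ds .
\]
This function is non-increasing in $t$ and coincides with $\one_u$ outside a compact set. Given a field $\phi$ as in the definition of $\FF$, apply \eqref{f:average} with $0\leq\varphi\leq1$ equal to $1$ on $\spt\eta$ and on the projection of $\spt\phi$. Taking the supremum over $\phi$ we get
\begin{equation}\label{f:gain}
\FF(v_{u,\eta},\Omega)\leq F(u,\Omega)-\int_\Omega G(u,\eta)\,dx .
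\end{equation}

For $A\Subset\Omega$ we define
\[
\capa_\beta(A,\Omega):=\inf\left\{\int_\Omega\big(|\nabla\psi|^2+\beta\psi^2\big)\,dx\colon\ \psi\in\Lip_c(\Omega),\ \psi\geq\chi_A\right\}.
\]

\begin{theorem}[Capacitary estimate]\label{t:cap}
Let $u\in\Sp(\Omega)$. Assume that $u$ has a calibration in $\Omega$, or that the relaxation is exact at $u$ in $\Omega$. Then
\begin{equation}\label{f:hardy}
\int_\Omega\Big(|\nabla u|-\frac1{4\eta}\Big)_+^2dx\leq\frac13\int_\Omega\big(|\nabla\eta|^2+\beta\eta^2\big)\,dx
\end{equation}
for every non-negative $\eta\in\Lip_c(\Omega)$. As a consequence of \eqref{f:hardy}, for every Borel set $A\Subset\Omega$,
\begin{equation}\label{f:cap}
\left(\int_A|\nabla u|^2\,dx\right)^2\leq\frac13\,|A|\,\capa_\beta(A,\Omega).
\end{equation}
\end{theorem}

\begin{proof}
If the relaxation is exact, \eqref{f:hardy} follows from \eqref{f:gain}. If $\phi$ is a calibration, choose a non-negative $\varphi\in C_c^\infty(\Omega)$ equal to $1$ near $\spt\eta$. By \eqref{f:difference},
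\[
\pscal{\mu_\phi[u+s\eta]}{\varphi}=\pscal{\mu_\phi[u]}{\varphi}=\int_\Omega\varphi\,dF(u,\cdot)
\qquad\text{for all }s,
\]
and \eqref{f:average} reduces to \eqref{f:hardy}.

Let $\psi$ be admissible for $\capa_\beta(A,\Omega)$, let $T>0$, and set $\eta:=T\psi$. On $A$ we have $|\nabla u|\leq\frac1{4T}+(|\nabla u|-\frac1{4\eta})_+$. Using \eqref{f:hardy} and taking the infimum over $\psi$, we obtain
\[
\|\nabla u\|_{L^2(A)}\leq\frac{|A|^{1/2}}{4T}+T\Big(\frac13\capa_\beta(A,\Omega)\Big)^{1/2}.
\]
The infimum of the right-hand side over $T>0$ is $\big(\frac13|A|\capa_\beta(A,\Omega)\big)^{1/4}$.
\end{proof}

\begin{corollary}\label{c:decay}
Let $u$ be as in Theorem~\ref{t:cap}.
\begin{itemize}
\item[(a)] For every compact set $E\subset\Omega$ and every $\lambda>0$,
\[
\lambda^4\,\big|\{x\in E\colon|\nabla u(x)|>\lambda\}\big|\leq\frac13\capa_\beta(E,\Omega).
\]
\item[(b)] If $N=2$, then $r^{-1}\int_{B_r(x_0)}|\nabla u|^2\,dx\to0$ as $r\downarrow0$, for every $x_0\in\Omega$.
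\end{itemize}
\end{corollary}

\begin{proof}
For (a), apply \eqref{f:cap} to $A=E\cap\{|\nabla u|>\lambda\}$. For (b), assume that $x_0=0$ and $B_R\Subset\Omega$. The logarithmic cut-off functions
\begin{equation}\label{f:log}
\psi_r(x):=\min\left\{1,\frac{(\log(R/|x|))_+}{\log(R/r)}\right\},
\qquad 0<r<R,
\end{equation}
equal $1$ on $B_r$, have Dirichlet integral $2\pi/\log(R/r)$, and tend to $0$ in $L^2(\R^2)$ as $r\downarrow0$. Hence $\capa_\beta(B_r,\Omega)\to0$, and (b) follows from \eqref{f:cap} with $A=B_r$.
\end{proof}

\begin{remark}
By (a), the gradient of a calibrated function belongs to $L^{4,\infty}_{\rm loc}$ in every dimension. This is the endpoint form of the integrability that De Giorgi conjectured for minimizers (see \cite{AFH,DF1}).
\end{remark}

\section{Non-existence of calibrations}\label{s:non}

\begin{theorem}[The crack tip is not calibrated]\label{t:tip}
Let $U\subset\R^N$ be a bounded open set that meets $\{x_1=x_2=0\}$. Then the local minimizer $u_*$ of $F_0$ has no calibration in $U$, and the relaxation is not exact at $u_*$ in $U$. Both conclusions remain true for every $\beta\geq0$ and $g\in L^\infty(U)$.
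\end{theorem}

\begin{proof}
By Theorem~\ref{t:cap} it is enough to show that \eqref{f:cap} fails. Write $x=(y,z)\in\R^2\times\R^{N-2}$ and let $D_r$ be the disc $\{|y|<r\}$. Choose $R>0$ and balls $Q\Subset Q'$ of $\R^{N-2}$ with $D_R\times Q'\Subset U$. Choose also a non-negative $\chi\in C_c^\infty(Q')$ equal to $1$ on $Q$. If $N=2$, these factors are omitted.

Let $A_r:=D_r\times Q$. Since $|\nabla u_*|^2=(2\pi|y|)^{-1}$, we have
\[
\int_{A_r}|\nabla u_*|^2\,dx=r|Q|,
\qquad |A_r|=\pi r^2|Q| .
\]
Thus \eqref{f:cap} would give $\capa_\beta(A_r,U)\geq3|Q|/\pi$ for all $r<R$. On the other hand, the functions $\psi_r(y)\chi(z)$, with $\psi_r$ as in \eqref{f:log}, show that $\capa_\beta(A_r,U)\to0$ as $r\downarrow0$.
\end{proof}

We now consider the segmentation problem, in which no boundary condition is imposed. Let $\mathcal V$ be the set of $v\in BV_{\rm loc}(\Omega\times\R,[0,1])$ that are non-increasing in $t$ and, for some $L$, equal $1$ for $t<-L$ and $0$ for $t>L$.

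\begin{theorem}[Gap in the convex relaxation]\label{t:gap}
Let $\Omega\subset\R^2$ be a bounded open set containing $0$. There exist $\beta_0,c_0>0$ such that, for every $\beta\geq\beta_0$, the inequality
\[
\inf_{v\in\mathcal V}\FF(v,\Omega)\leq\min_{u\in SBV(\Omega)}F(u,\Omega)-c_0\,\beta^{-1/2}
\]
holds for all $g\in L^\infty(\Omega)$ in an $L^2$ neighbourhood of $u_*$, which depends on $\beta$. In particular it holds for some smooth data $g$.
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{t:tip} shows that $u_*$ violates \eqref{f:cap}, and hence \eqref{f:hardy}, in $B_1$ with $\beta=1$. So there is a non-negative $\eta_1\in\Lip_c(B_1)$ such that, for $\beta=1$, $c_1:=\int G(u_*,\eta_1)\,dx>0$. For general $\beta>0$ set $\eta_\beta(x):=\beta^{-1/4}\eta_1(\beta^{1/2}x)$. By the homogeneity of $u_*$,
\begin{equation}\label{f:scaledgain}
\int_{\R^2}G(u_*,\eta_\beta)\,dx=c_1\,\beta^{-1/2}.
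\end{equation}

Let $g=u_*$. By truncation and by the compactness and lower semicontinuity theorems in $SBV$ (see \cite[Theorems~4.7 and 4.8]{AFP}), $F(\cdot,\Omega)$ has a minimizer $u_\beta$ with $\|u_\beta\|_\infty\leq\|g\|_\infty$. Since $F(u_\beta,\Omega)\leq F_0(u_*,\Omega)=:E_0$, we have $u_\beta\to u_*$ in $L^2$ as $\beta\to+\infty$. Hence $\liminf F_0(u_\beta,\Omega)\geq E_0$, and therefore
\[
\sigma_\beta:=\beta\int_\Omega(u_\beta-u_*)^2\,dx\to0 .
\]

Fix $B_{2R}\Subset\Omega$ and $\Lambda\geq1$. Let $\beta\geq1$ and $k:=\lceil\Lambda\beta^{1/2}\rceil$. Divide $B_{2R}\setminus B_R$ into $k$ annuli of width $R/k$. One of them, say $A$, satisfies
\[
F_0(u_\beta,A)+F_0(u_*,A)+k^2\int_A(u_\beta-u_*)^2\,dx
\leq\frac{2E_0}{k}+\frac{k\sigma_\beta}{\beta}
\leq\Big(\frac{2E_0}{\Lambda}+2\Lambda\sigma_\beta\Big)\beta^{-1/2}=:\delta_\beta .
\]
Let $0\leq\chi\leq1$ be a smooth radial function, equal to $1$ on the disc enclosed by $A$ and to $0$ outside the outer circle of $A$, with $|\nabla\chi|\leq2k/R$ and $\nabla\chi$ supported in the interior of $A$. Set
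\[
w:=\chi u_*+(1-\chi)u_\beta,
\qquad
w':=\chi u_\beta+(1-\chi)u_* .
\]
Outside $A$ these two functions are $u_*$ and $u_\beta$, in some order. Hence, with $C$ depending only on $R$,
\[
F_0(w,\Omega)+F_0(w',\Omega)\leq F_0(u_\beta,\Omega)+F_0(u_*,\Omega)+C\delta_\beta .
\]
Theorem~\ref{t:BD} gives $F_0(w',\Omega)\geq F_0(u_*,\Omega)$. Moreover $|w-u_*|\leq|u_\beta-u_*|$. It follows that $F(w,\Omega)\leq F(u_\beta,\Omega)+C\delta_\beta$. Choosing first $\Lambda$ and then $\beta_0\geq\max\{1,R^{-2}\}$ large, for $\beta\geq\beta_0$ we get
\begin{equation}\label{f:almost}
F(w,\Omega)<\min F(\cdot,\Omega)+\frac{c_1}2\,\beta^{-1/2}.
\end{equation}

For fixed $u$, the number $F(u,\Omega)^{1/2}$ is a $\beta^{1/2}$-Lipschitz function of $g\in L^2(\Omega)$. So \eqref{f:almost} remains true, with the same $w$, for all $g\in L^\infty(\Omega)$ close to $u_*$ in $L^2$. Finally, $w$ is bounded and coincides with $u_*$ on $B_R\supset\spt\eta_\beta$. Thus $v_{w,\eta_\beta}\in\mathcal V$, and \eqref{f:gain}, \eqref{f:scaledgain} and \eqref{f:almost} give the claim with $c_0=c_1/2$.
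\end{proof}

\section{Construction of local calibrations}\label{s:constr}

From now on $\beta=0$. We shall work with the rescaled functions
\[
u^\rho(x):=\rho^{-1/2}u(x_0+\rho x).
\]
If $(\bb,h)$ calibrates $u^\rho$ in $B_1$, then the field $(\rho^{-1/2}\bb,\rho^{-1}h)$, evaluated at $((x-x_0)/\rho,\rho^{-1/2}t)$, calibrates $u$ in $B_\rho(x_0)$.

Near a regular point or a triple junction, $u^\rho$ is almost constant in each phase and the constants are far apart. We therefore start from fields $Z_i$ that form a paired calibration of the partition, in the spirit of Lawlor and Morgan \cite{LM}. Their differences are shortened away from the interfaces, as in \cite{FHLS}. We then add corrections that account for the Dirichlet energy. Treating separately a layer around each sheet of the graph is an idea of \cite{ABD,DMM,MM}. The next lemma lists what is needed.

\begin{lemma}[Gluing]\label{l:glue}
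Let $B_1$ be divided into Lipschitz open sets $\Omega_1,\dots,\Omega_n$ by interfaces $\Gamma_{ij}$, with normals $\nu_{ij}$ pointing into $\Omega_i$. Let $u=a_i+u_i$ in $\Omega_i$, where $a_i\in\R$, $u_i\in C^1(\overline{B}_1)$ and $|u_i|\leq1/2$. Suppose that we are given
\begin{itemize}
\item fields $Z_i\in C^1(\overline B_1,\R^N)$;
\item fields $p_i\in C(\overline B_1,\R^N)$, of class $C^1$ and divergence-free for $x\neq0$, with $p_i=\nabla u_i$ in $\Omega_i$;
\item fields $M_i\in C(\overline B_1\times[-2,2],\R^N)$, of class $C^1$ for $x\neq0$, with $M_i(\cdot,0)=0$ and with $\Div_xM_i$ and $\partial_\tau M_i$ bounded.
\end{itemize}
Set $Z_{ij}:=Z_i-Z_j$, $W_i(x,\tau):=2\tau p_i(x)+M_i(x,\tau)$ and
\[
f_i:=|\nabla u_i|^2-2|p_i-\nabla u_i|^2,
\qquad q_i:=\Div Z_i-f_i .
\]
Assume that, for some $\kappa>0$ and all $i,j$, $x\in B_1\setminus\{0\}$ and $|\tau|\leq2$,
\begin{itemize}
\item[(H1)] $Z_{ij}=\nu_{ij}$ on $\Gamma_{ij}$;
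\item[(H2)] $q_i\geq q_j$ in $\Omega_i$;
\item[(H3)] $\Div_xM_i+\frac12|\partial_\tau M_i|^2\leq-\kappa\tau^2$;
\item[(H4)] $|Z_{ij}+2W_i|\leq1$;
\item[(H5)] $|a_i-a_j|\geq2+\kappa^{-1/2}$ if $i\neq j$.
\end{itemize}
Then $u$ has a classical calibration in $B_1$.
\end{lemma}

\begin{proof}
In the disjoint layers $|t-a_i|\leq1$ define
\[
\BB(x,t):=Z_i(x)+W_i(x,\tau),
\qquad \tau:=t-a_i-u_i(x).
\]
Extend $\BB$ continuously to $B_1\times\R$, so that it is affine in $t$ between consecutive layers and independent of $t$ below the lowest and above the highest one. Let $q:=\max_iq_i$ and
\[
\bb:=\partial_t\BB,\qquad h:=q-\Div_x\BB,\qquad \phi:=(\bb,h).
\]
These derivatives, computed for $x\neq0$, are bounded. Since $\BB$ is bounded and $N\geq2$, they are also the distributional ones in $B_1\times\R$. Hence (iii) holds.

By (H4), for $|\tau|,|\tau'|\leq2$ and all $i,j$ the vector
\[
Z_i+W_i(x,\tau)-Z_j-W_j(x,\tau')=\tfrac12\big(Z_{ij}+2W_i(x,\tau)\big)-\tfrac12\big(Z_{ji}+2W_j(x,\tau')\big)
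\]
has length at most $1$. A set and its convex hull have the same diameter. Hence $|\BB(x,t_2)-\BB(x,t_1)|\leq1$ for all $t_1,t_2$, which is (ii).

In the $i$-th layer we have $\bb=2p_i+\partial_\tau M_i$ and $\Div_x\BB=\Div Z_i+\Div_xM_i-\bb\cdot\nabla u_i$. Therefore, by (H3),
\[
\begin{split}
\frac14|\bb|^2-h
&=\Div Z_i-|\nabla u_i|^2+\Big|p_i-\nabla u_i+\frac12\partial_\tau M_i\Big|^2+\Div_xM_i-q\\
&\leq q_i-q+\Div_xM_i+\frac12|\partial_\tau M_i|^2\leq-\kappa\tau^2 .
\end{split}
\]
This proves (i) in the layers. On their boundaries $|\tau|\geq1/2$, so that $h\geq\kappa/4$. By the definition of the extension, $h\geq\kappa/4$ everywhere outside the layers. There $|\bb|\leq\kappa^{1/2}$ by (ii) and (H5), so (i) holds as well.

Integrating by parts in \eqref{f:pairing} we find $\mu_\phi[u]=\Div[\BB(x,u(x))]-q\LN$. Since $\BB(x,u(x))=Z_i(x)$ in $\Omega_i$, conditions (H1) and (H2) give
\[
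\mu_\phi[u]=\sum_i(\Div Z_i-q_i)\,\LN\res\Omega_i+\sum_{i<j}Z_{ij}\cdot\nu_{ij}\,\hh\res\Gamma_{ij}=F_0(u,\cdot).
\]

It remains to see that the calibration is classical. At $\tau=0$ we have $\Div_xM_i=0$, hence $\partial_\tau M_i=0$ by (H3), and the above formulas give \eqref{f:pointwise}. Outside the $\mathcal H^N$-negligible line $\{x=0\}$, the function $h$ is continuous, and $\bb$ is continuous except on the hyperplanes $t=a_i\pm1$, where we take its limit from inside the layer. A Lipschitz hypersurface has vertical normal at $\mathcal H^N$-a.e.\ point of its intersection with these hyperplanes. Hence $\phi$ is approximately regular.
\end{proof}

\begin{remark}\label{r:interface}
The Euler conditions enter in the following way. Suppose that (H1) holds and that $|Z_{ij}|\leq1$. On $\Gamma_{ij}$ the normal derivative of $|Z_{ij}|^2$ vanishes, so $\Div Z_{ij}=\Div_{\Gamma_{ij}}\nu_{ij}$ there. If $u$ satisfies \eqref{f:euler}, we conclude that
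\begin{equation}\label{f:oninterface}
q_i-q_j=0\quad\text{and}\quad Z_{ij}\cdot p_i=0\qquad\text{on }\Gamma_{ij}.
\end{equation}
\end{remark}

In the proofs of Theorems~\ref{t:regular} and~\ref{t:triple} we first fix a small $\delta>0$, and then take $\rho$ small depending on $\delta$. The positive constants $c,C$ depend neither on $\delta$ nor on $\rho$.

\subsection{Regular points}

\begin{theorem}[Calibration at a regular point]\label{t:regular}
Let $N\geq2$ and let $u$ be critical near a regular point $x_0$. If the two one-sided limits of $u$ at $x_0$ are different, then $u$ has a classical calibration in a neighbourhood of $x_0$. The same conclusion holds if $u$ is harmonic near $x_0$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{l:glue} to $u^\rho$, and we set $\eps:=\rho^{1/2}$. Write $x=(x',x_N)$ and work in the cylinder $\{|x'|\leq1,\ |x_N|\leq1\}$. After a rotation, the interface is $\{d=0\}$, where $d(x):=x_N-\gamma(x')$ and $\|\gamma\|_{C^3}\leq C\eps$. Let $\Omega_1=\{d>0\}$ and $\Omega_2=\{d<0\}$. Extending each $u^{(i)}$ smoothly before rescaling, we have $u^\rho=a_i+u_i$ in $\Omega_i$, with $\|u_i\|_{C^3}\leq C\eps$ and $|a_1-a_2|\geq c/\eps$. The field
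\[
p_i(x):=\nabla u_i(x)-e_N\int_{\gamma(x')}^{x_N}\Delta u_i(x',y)\,dy
\]
is divergence-free, equals $\nabla u_i$ in $\Omega_i$, and satisfies $\|p_i\|_{C^1}\leq C\eps$. Define
\begin{gather*}
Z_1:=(1-\delta d^2)\,\frac{\nabla d+3\delta x_1d\,e_1}{|\nabla d+3\delta x_1d\,e_1|},
\qquad Z_2:=0,\\
M_1:=-\delta\tau^2(2+x_N)e_N,
\qquad M_2:=\delta\tau^2(2-x_N)e_N .
\end{gather*}
Then (H1) holds and $|Z_{12}|^2\leq1-\delta d^2$, so \eqref{f:oninterface} applies. In the $C^2$ norm,
\[
Z_1=e_N+\delta\,(3x_1x_Ne_1-x_N^2e_N)+O(\delta^2+\eps).
\]
The field in parentheses has divergence $x_N$. Hence $\partial_N(q_1-q_2)=\delta+O(\delta^2+\eps)>0$. By \eqref{f:oninterface}, $q_1-q_2$ has the sign of $d$, which is (H2).

Since $\Div_xM_i=-\delta\tau^2$ and $|\partial_\tau M_i|\leq6\delta|\tau|$, condition (H3) holds with $\kappa=\delta/2$. For $i=j$, (H4) follows from $|W_i|\leq C(\delta+\eps)$. For $i\neq j$ we have $Z_{ij}\cdot M_i\leq-\delta\tau^2/2$, and \eqref{f:oninterface} gives $|Z_{ij}\cdot p_i|\leq C\eps|d|$. Thus
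\[
|Z_{ij}+2W_i|^2\leq1-\delta d^2+C\eps|d||\tau|-2\delta\tau^2+C(\eps^2+\delta^2)\tau^2\leq1 .
\]
Finally, (H5) holds for small $\eps$.

If $u$ is harmonic near $x_0$ (a case already treated in \cite{ABD}), take $n=1$, $Z_1=0$, $p_1=\nabla u_1$, and $M_1$ as above.
\end{proof}

\subsection{Triple junctions}
Let $N=2$. We place the junction at the origin, with the arcs tangent to the half-lines $\theta=\theta_l:=2\pi l/3$, $l=0,1,2$. We number the phases so that $\Omega_i$ is tangent to the sector $S_i:=\{2\pi(i-1)/3<\theta<2\pi i/3\}$. The second derivatives of $u$ may be unbounded near the junction. The following lemma records the standard estimates for them.

\begin{lemma}\label{l:junction}
Let $u$ be critical near the triple junction $0$. Then $u^{(i)}$ has a limit $\bar a_i$ at $0$, and a harmonic conjugate $v^{(i)}$ such that, for small $r$,
\begin{equation}\label{f:est1}
|\nabla^k(u^{(i)}-\bar a_i)|+|\nabla^kv^{(i)}|\leq Cr^{3/2-k}\quad\text{in }\Omega_i,
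\qquad k=0,1,2 .
\end{equation}
Moreover the $l$-th arc has equation $\theta=\theta_l+\lambda_l(r)$ and its tangent has direction $\theta_l+\omega_l(r)$, where
\begin{equation}\label{f:est2}
|\lambda_l^{(k)}(r)|+|\omega_l^{(k)}(r)|\leq Cr^{2-k},\qquad k=0,1,2 .
\end{equation}
\end{lemma}

\begin{proof}
Near $0$ the set $\Omega_i$ is simply connected, so $u^{(i)}$ has a conjugate $v^{(i)}$. By the Neumann condition, $v^{(i)}$ is constant on each of the two arcs bounding $\Omega_i$. The two constants agree, because $\nabla v^{(i)}\in L^2$, and we take them to be $0$.

The conformal map $z\mapsto z^{3/2}$ sends the two arcs to a single curve of class $C^{1,2\alpha/3}$. The transplanted function is harmonic, has finite Dirichlet integral and vanishes on this curve. Hence its gradient is bounded near $0$ (see \cite[Section~8.11]{GT}). Going back, $|\nabla u^{(i)}|=|\nabla v^{(i)}|\leq Cr^{1/2}$. This gives the existence of $\bar a_i$ and \eqref{f:est1} for $k=0,1$. By \eqref{f:euler}, the curvature $H$ of each arc satisfies $|H|\leq Cr$.

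For small $\varrho$, consider the functions $\varrho^{-3/2}v^{(i)}(\varrho x)$ in the annulus $\{1/4<|x|<4\}$. They are uniformly bounded and harmonic, and they vanish on arcs that are uniformly $C^{1,1}$. So they are uniformly $C^{1,1/2}$ up to the arcs in a smaller annulus. By \eqref{f:euler}, $\varrho^{-1}H(\varrho x)$ is bounded in $C^{0,1/2}$ there, so the rescaled arcs are uniformly $C^{2,1/2}$. The Schauder estimates now give uniform $C^{2,1/2}$ bounds in $\{1/2<|x|<2\}$. This proves \eqref{f:est1} for $k=2$. Using \eqref{f:euler} again, the derivative of $H$ along the arcs is bounded.

Parametrize the $l$-th arc by arc length $s$. The deviation $\omega(s)$ of its tangent from the direction $\theta_l$ satisfies $\omega(0)=0$ and $\omega'=\pm H$, so $|\omega^{(k)}(s)|\leq Cs^{2-k}$ for $k\leq2$. In complex notation the arc is $s\,e^{\mathrm i\theta_l}\int_0^1e^{\mathrm i\omega(ts)}\,dt$. Hence its polar angle minus $\theta_l$ satisfies the same bounds, while $r'(s)=1+O(s^2)$ and $r''(s)=O(s)$. This gives \eqref{f:est2}.
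\end{proof}

Let $\xi_i$ be the unit vector bisecting $S_i$. Then $\bar\nu_{ij}:=(\xi_i-\xi_j)/\sqrt3$ is the unit normal, pointing into $S_i$, to the half-line between $S_i$ and $S_j$, and $\xi_i\cdot\bar\nu_{ij}=\sqrt3/2$. We denote by $\vartheta_{ij}(x)\in[0,\pi]$ the angle between $x$ and this half-line. The constant fields $\xi_i/\sqrt3$ form the usual paired calibration of the flat junction. The next lemma provides a perturbation that makes all its inequalities strict.

\begin{lemma}\label{l:model}
There exist vector fields $z_1,z_2,z_3$ on $\R^2$, smooth outside $0$ and positively homogeneous of degree $3/2$, such that for $i\neq j$ the differences $z_{ij}:=z_i-z_j$ satisfy
\begin{gather*}
|z_{ij}|\leq Cr^{3/2}\vartheta_{ij},
\qquad z_{ij}\cdot\bar\nu_{ij}\leq-c\,r^{3/2}\vartheta_{ij}^2
\qquad\text{in }\R^2,\\
c\,r^{1/2}\vartheta_{ij}\leq\Div z_{ij}\leq Cr^{1/2}\vartheta_{ij}
\qquad\text{in }S_i .
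\end{gather*}
\end{lemma}

\begin{proof}
Let
\[
z_{13}:=r^{3/2}\big[(3\sin2\theta-\sin\theta)\,e_r+4(\cos2\theta-\cos\theta)\,e_\theta\big].
\]
Define $z_{21}$ and $z_{32}$ by replacing $\theta$, in the two coefficients, with $\theta-2\pi/3$ and $\theta-4\pi/3$ respectively. Only the frequencies $1$ and $2$ occur, so $z_{13}+z_{32}+z_{21}=0$. Hence these are the differences of $z_1:=z_{13}$, $z_2:=-z_{32}$ and $z_3:=0$.

By rotation it suffices to check the estimates for $z_{13}$ and $z_{31}=-z_{13}$. In this case $\bar\nu_{13}=e_2$ and $\vartheta_{13}=|\theta|$ for $|\theta|\leq\pi$. Both coefficients of $z_{13}$ vanish at $\theta=0$, which gives the first estimate. The others follow from the identities
\begin{align*}
z_{13}\cdot e_2&=-r^{3/2}(1-\cos\theta)(2\cos^2\theta-\cos\theta+1),\\
\Div z_{13}&=\tfrac12\,r^{1/2}\sin\theta\,(3-2\cos\theta),
\end{align*}
since $2\cos^2\theta-\cos\theta+1\geq7/8$, and $|\theta|\leq2\pi/3$ in $S_1\cup S_3$.
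\end{proof}

\begin{theorem}[Calibration at a triple junction]\label{t:triple}
Let $N=2$ and let $u$ be critical near a triple junction $x_0$. If the three limits of $u$ at $x_0$ are pairwise different, then $u$ has a classical calibration in a neighbourhood of $x_0$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{l:glue} to $u^\rho$, and this time we set $\eps:=\rho$. The symbols $\Omega_i$, $\Gamma_{ij}$, $\nu_{ij}$ refer to the rescaled partition of $B_1$. We put $a_i:=\rho^{-1/2}\bar a_i$.

\medskip\noindent
\textbf{Step 1: extensions.}
Let $\chi_0,\chi_1,\chi_2$ be smooth functions on the circle with disjoint supports, such that $\chi_l=1$ near $\theta_l$. Set
\[
\lambda(x):=\sum_l\chi_l(\theta)\lambda_l(\rho r),
\qquad
\omega(x):=\sum_l\chi_l(\theta)\omega_l(\rho r),
\qquad
\Psi(x):=R_{-\lambda(x)}\,x .
\]
By \eqref{f:est2},
\begin{equation}\label{f:est3}
|\nabla^k\omega|\leq C\eps r^{2-k},
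\qquad
|\nabla^k(\Psi-\mathrm{id})|\leq C\eps r^{3-k},
\qquad k=0,1,2 .
\end{equation}
Thus $\Psi$ is a $C^1$ diffeomorphism of $\overline B_1$ that preserves $r$ and maps $\Omega_i$ onto $S_i\cap B_1$. Moreover $\nu_{ij}=R_\omega\bar\nu_{ij}$ on $\Gamma_{ij}$.

In $\Omega_i$ let $u_i:=u^\rho-a_i$ and $v_i(x):=\rho^{-1/2}v^{(i)}(\rho x)$. We extend these functions to $\overline B_1$ as follows: compose with $\Psi^{-1}$, extend in the variable $\theta$ by a $C^2$ reflection and a cut-off, and compose with $\Psi$. These operations preserve, up to a constant, the bounds given by \eqref{f:est1}. Hence
\[
|\nabla^ku_i|+|\nabla^kv_i|\leq C\eps r^{3/2-k}\quad\text{in }\overline B_1\setminus\{0\},
\qquad k=0,1,2 .
\]
The field $p_i:=-(\nabla v_i)^\perp$ is divergence-free and equals $\nabla u_i$ in $\Omega_i$. With $f_i$ as in Lemma~\ref{l:glue},
\begin{equation}\label{f:est4}
|p_i|\leq C\eps r^{1/2},\qquad|\nabla p_i|\leq C\eps r^{-1/2},\qquad|\nabla f_i|\leq C\eps^2 .
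\end{equation}

\medskip\noindent
\textbf{Step 2: proof of (H1) and (H2).}
Define
\[
Z_i:=R_\omega\Big(\frac{\xi_i}{\sqrt3}+\delta\,z_i\circ\Psi\Big)\in C^1(\overline B_1,\R^2).
\]
Fix $i\neq j$ and write $\vartheta:=\vartheta_{ij}\circ\Psi$. Each point $x$ is joined to $\Gamma_{ij}$ by an arc of the circle of radius $r=|x|$ whose length is at most $Cr\vartheta$. By Lemma~\ref{l:model}, (H1) holds and, for small $\delta$,
\begin{equation}\label{f:short}
|Z_{ij}|^2=|\bar\nu_{ij}+\delta\,z_{ij}\circ\Psi|^2\leq1-c\,\delta\,r^{3/2}\vartheta^2 .
\end{equation}
In particular \eqref{f:oninterface} applies. Consider the error $E:=q_i-q_j-\delta(\Div z_{ij})\circ\Psi$. Explicitly,
\[
E=\nabla\omega\cdot Z_{ij}^\perp+\delta\tr\big[((\nabla z_{ij})\circ\Psi)\,(\nabla\Psi\,R_\omega-I)\big]-f_i+f_j .
\]
By \eqref{f:est3}, \eqref{f:est4} and the homogeneity of $z_{ij}$, we have $|\nabla E|\leq C\eps$ for $x\neq0$. By \eqref{f:oninterface} and Lemma~\ref{l:model}, $E=0$ on $\Gamma_{ij}$. Integrating along circles gives $|E|\leq C\eps r\vartheta$. Therefore
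\[
q_i-q_j\geq c\,\delta\,r^{1/2}\vartheta-C\eps r\vartheta\geq0\qquad\text{in }\Omega_i,
\]
which is (H2). In the same way, \eqref{f:oninterface} and \eqref{f:est4} give
\begin{equation}\label{f:cross}
|Z_{ij}\cdot p_i|\leq C\eps\,r^{1/2}\vartheta\qquad\text{in }B_1 .
\end{equation}

\medskip\noindent
\textbf{Step 3: proof of (H3).}
A correction of size $\tau^2$, as in Theorem~\ref{t:regular}, is too small to absorb \eqref{f:cross} near the origin. We use instead the weight
\[
m(r,\tau):=\frac{\tau^2r^{1/2}}{r+|\tau|},\qquad 0<r\leq1,\quad|\tau|\leq2 .
\]
It satisfies
\[
r\,\partial_rm=\frac m2\,\frac{|\tau|-r}{|\tau|+r},
\qquad
|\partial_\tau m|+|r\,\partial_r\partial_\tau m|\leq C\,\frac{|\tau|\,r^{1/2}}{r+|\tau|}.
\]
Set
\[
X_i:=-\big[\nabla_x\big(m\;x\cdot\xi_i^\perp\big)\big]^\perp,
\qquad
\ell_i:=r^{-1/2}\,x\cdot\xi_i,
\qquad
M_i:=-\delta\,(2+\ell_i)\,X_i .
\]
Then $\Div_xX_i=0$, $|\ell_i|\leq1$, and
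\begin{equation}\label{f:cones}
|X_i-m\,\xi_i|\leq\frac m2,
\qquad
|r^{1/2}\nabla\ell_i-\xi_i|\leq\frac12 .
\end{equation}
Since $m\leq|\tau|r^{1/2}$, the field $M_i$ extends continuously by $0$ to $x=0$.

Two vectors at distance at most $1/2$ from the same unit vector have lengths at least $1/2$ and form an angle at most $\pi/3$. So their scalar product is at least $1/8$, and \eqref{f:cones} gives
\[
\Div_xM_i=-\delta\,X_i\cdot\nabla\ell_i\leq-\frac\delta8\,\frac{\tau^2}{r+|\tau|}.
\]
On the other hand,
\[
|\Div_xM_i|\leq C\delta\,\frac{\tau^2}{r+|\tau|},
\qquad
|\partial_\tau M_i|^2\leq C\delta^2\frac{\tau^2r}{(r+|\tau|)^2}\leq C\delta^2\frac{\tau^2}{r+|\tau|}.
\]
Thus $\Div_xM_i$ and $\partial_\tau M_i$ are bounded. Since $r+|\tau|\leq3$, for small $\delta$ condition (H3) holds with $\kappa=\delta/48$.

\medskip\noindent
\textbf{Step 4: proof of (H4) and (H5).}
For $i=j$, (H4) follows from $|W_i|\leq C(\delta+\eps)$. Let $i\neq j$. By \eqref{f:cones} we have $X_i\cdot\bar\nu_{ij}\geq\frac{\sqrt3-1}2\,m$. Since $|Z_{ij}-\bar\nu_{ij}|\leq C(\delta+\eps)$, we get $X_i\cdot Z_{ij}\geq m/4$, and so $Z_{ij}\cdot M_i\leq-\delta m/4$. Together with \eqref{f:est4}, \eqref{f:short} and \eqref{f:cross}, this yields
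\[
|Z_{ij}+2W_i|^2\leq1-c\,\delta\,r^{3/2}\vartheta^2-\delta m
+C\eps|\tau|r^{1/2}\vartheta+C\eps^2\tau^2r+C\delta^2m^2 .
\]
We have $\tau^2r\leq3m$ and $m\leq2$. We also have
\[
|\tau|\,r^{1/2}\vartheta\leq C\big(r^{3/2}\vartheta^2+m\big).
\]
Indeed, if $|\tau|\leq r$, then $m\geq\frac12\tau^2r^{-1/2}$ and this is Young's inequality. If $|\tau|\geq r$, then $m\geq\frac12|\tau|r^{1/2}$ and $\vartheta\leq\pi$. Hence
\[
|Z_{ij}+2W_i|^2\leq1-(c\,\delta-C\eps)\,r^{3/2}\vartheta^2-(\delta-C\delta^2-C\eps)\,m\leq1 .
\]
Finally, (H5) holds for small $\rho$, because $\kappa$ does not depend on $\rho$ and the numbers $\bar a_i$ are distinct.
\end{proof}

\begin{remark}
Minimality was not assumed in Theorems~\ref{t:regular} and~\ref{t:triple}. By Remark~\ref{r:minimal}, they show that near a regular point or a triple junction with distinct limit values the Euler conditions are sufficient for minimality in a small ball.
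\end{remark}

\section{Calibrated minimizers in the plane}\label{s:main}

\begin{theorem}[Characterization of the locally calibrated minimizers]\label{t:main}
Let $u$ be a local minimizer of $F_0$ in an open set $\Omega\subset\R^2$, and let $x_0\in\Omega$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $u$ has a classical calibration in some neighbourhood of $x_0$;
\item[(b)] $u$ has a calibration in some neighbourhood of $x_0$;
\item[(c)] the convex relaxation is exact at $u$ in some neighbourhood of $x_0$;
\item[(d)] $\displaystyle\lim_{r\downarrow0}\frac1r\int_{B_r(x_0)}|\nabla u|^2\,dx=0$;
\item[(e)] $x_0\notin K$, or $x_0$ is a regular point, or $x_0$ is a triple junction.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (a)$\Rightarrow$(b) is Remark~\ref{r:classical}, (c)$\Rightarrow$(d) is Corollary~\ref{c:decay}(b), and (d)$\Rightarrow$(e) is Theorem~\ref{t:known}(b).

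\medskip\noindent
\textbf{Proof of (b)$\Rightarrow$(c).}
Let $\phi$ be a calibration in a ball $U\Subset\Omega$ centred at $x_0$, and let $v-\one_u$ have compact support in $U\times\R$. Choose $\varphi\in C_c^\infty(U)$ and $\zeta$ as in \eqref{f:pairing}, both with values in $[0,1]$, such that $\varphi\zeta=1$ near that support and the superlevel sets of $\zeta$ are intervals.

Let $\phi_\eps$ be the mollification of $\phi$. For small $\eps$ the field $\varphi\zeta\phi_\eps$ satisfies (i), because $\beta=0$ and $0\leq\varphi\zeta\leq1$. It satisfies (ii) because $\zeta$ is an average of characteristic functions of intervals. It is also divergence-free near the support of $v-\one_u$. Hence
\[
\FF(v,U)\geq\int\varphi\zeta\,\phi_\eps\cdot dDv
=\int\varphi\zeta\,\phi_\eps\cdot dD\one_u
=\pscal{\mu_{\phi_\eps}[u]}{\varphi}.
\]
As $\eps\downarrow0$ the last term tends to $\int\varphi\,dF_0(u,\cdot)$. Letting $\varphi\uparrow1$ we get $\FF(v,U)\geq F_0(u,U)$.

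\medskip\noindent
\textbf{Proof of (e)$\Rightarrow$(a).}
If $x_0\notin K$, then $u$ is harmonic near $x_0$ and Theorem~\ref{t:regular} applies. Otherwise $u$ is critical near $x_0$, by Theorem~\ref{t:known}(a). In view of Theorems~\ref{t:regular} and~\ref{t:triple}, we only have to check that the limits of $u$ at $x_0$ are pairwise different.

Suppose that $u^{(i)}$ and $u^{(j)}$ have the same limit $a$ for some $i\neq j$. The gradient of $u$ is bounded near $x_0$; at a triple junction this follows from Lemma~\ref{l:junction}. For small $r$ pick $y\in\Gamma_{ij}$ with $|y-x_0|=r$. The ball $B_{r/4}(y)$ meets only the phases $\Omega_i$ and $\Omega_j$, and $|u-a|\leq Cr$ in it. Let $\chi\in C_c^\infty(B_{r/4}(y))$ satisfy $0\leq\chi\leq1$, $|\nabla\chi|\leq C/r$, and $\chi=1$ on $B_{r/8}(y)$. The competitor $u-\chi(u-a)$ increases the Dirichlet energy by at most $Cr^2$. Since $\mathcal H^1(K\setminus J_u)=0$, it decreases the length of the jump set by at least $r/4$. For small $r$ this contradicts the minimality of $u$.
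\end{proof}

\end{document}
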